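# Filtering volatility when the observation times accumulate: an exact tick filter and a sharp threshold at Hurst index 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cvitanić, Liptser and Rozovskii computed the optimal filter for a hidden volatility when the price is observed at locally finite random times that are independent of the price noise. We extend their theorem to data that also contain the whole path of the rounded price. The additional observation times are generated by the price itself and form a Cantor set. We obtain the exact filter, and a finite Bayes recursion that converges to it in total variation at an explicit rate. The additional hypothesis is that the volatility paths belong to the Sobolev space $H^{1/4}$. This exponent is sharp. We find the Lebesgue decomposition of the laws of the data for any two volatility paths, and deduce that for fractional volatility a Bayes formula exists if and only if the Hurst index exceeds $1/4$.

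## 1. Introduction

Let the log-price be
$$X_t=x_0+\int_0^t a(\theta_s)\,ds+\int_0^t v(\theta_s)\,dB_s, \tag{1}$$
where $\theta$ is unobserved.

**Known results.** Extending Frey and Runggaldier [6], Cvitanić, Liptser and Rozovskii [4, Theorem 3.1] derived a recursive filter for a Markov process $\theta$ from the data $(\tau_k,X_{\tau_k})$. They require that $\tau_k\uparrow\infty$ and that $B$ be independent of $\theta$ and of the observation times. They also impose two conditions, A.0 and A.2, on the conditional laws of those times.

Later work covers:

- rounded prices at conditionally Poisson trading times (Zeng [15]);
- jump-diffusion observations having common jumps with the signal (Ceci and Colaneri [2]);
- non-explosive predictable jump times (Bandini, Calvia and Colaneri [1]; Schmidt and Tambe-Ndonfack [13]);
- partition-valued observations in discrete time [5].

None of these results applies to a quote that changes whenever the price crosses a rounding boundary. Such a quote makes infinitely many jumps of fixed size in finite time, so it is neither a marked point process nor a semimartingale.

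The filtration generated by level crossings was studied by Jarrow, Protter and Sezer [9] and by Sezer [14]. They obtained compensators and a martingale representation for a one-dimensional diffusion with *known* coefficients. Jacod [7] showed that fixed rounding destroys the consistency of realized variance. To my knowledge, no likelihood or filter for a hidden time-varying volatility has been obtained from these data.

**New results.**

1. Theorem 1 gives the filter when the data of [4] are supplemented by all crossings of a grid $\Gamma$. The case $\Gamma=\emptyset$ recovers the filter of [4].
2. Theorem 2 gives an exact criterion for absolute continuity and singularity of the laws of the data under two volatility paths.
3. Corollary 3 shows that the regularity exponent in Theorem 1 cannot be lowered.

As in [4], $B$ is independent of $\theta$. Leverage is not treated.

The proofs use exit systems [10] and the Hellinger method of Kakutani and Kabanov–Liptser–Shiryaev (see [8, Chapters IV–V]). The recursion conditions each sojourn on having reached a given age, as in [14, Theorem 6]. It is a partial likelihood in the sense of Cox [3].

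## 2. Model and results

### 2.1. The data

The process $\theta$ is càdlàg with values in a Polish space, and need not be Markov. The functions $a,v$ are bounded and Borel, with $\inf v>0$. Let $0<\tau_1<\tau_2<\cdots$ be a locally finite, possibly empty, sequence of random times with counting process $N$. We assume that the Brownian motion $B$ is independent of $(\theta,N)$.

Let $\Gamma\subset\mathbb R$ be locally finite, with $x_0\notin\Gamma$. Let $\delta_\gamma\in(0,\infty]$ be the distance from $\gamma\in\Gamma$ to the rest of $\Gamma$. We assume
$$\sum_{\gamma\in\Gamma}(1+\delta_\gamma^{-2})e^{-p\gamma^2}<\infty\quad\text{for all }p>0. \tag{2}$$
This holds for finite grids and for uniform grids. It also holds for $\Gamma=\{\log((j-\frac12)\Delta):j\ge1\}$, which corresponds to rounding the price $e^X$ to the tick size $\Delta$.

The *cells* are the components of $\mathbb R\setminus\Gamma$. Let $Y_t$ be the cell containing $X_t$, with $Y_t=X_t$ when $X_t\in\Gamma$.

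Fix $t_*<\infty$ and a stopping time $T\in(0,t_*]$ of $N$, for example a constant or $\tau_k\wedge t_*$. Put $\mathcal S=\{\tau_k:\tau_k\le T\}$. The data are $T$, $\mathcal S$ and
$$O=\big((Y_t)_{t\le T},\ (X_t)_{t\in\mathcal S}\big).$$
Write $\Pi_T$ for the conditional law of the path $\theta$ given the data. Write $\Pi^N_T$ for its conditional law given only $(T,\mathcal S)$.

The set $\mathcal Z=\{t\le T:X_t\in\Gamma\}$ divides $[0,T]$ into an initial *sojourn*, starting at $0$, and countably many further sojourns $(g,d)$ with $g\in\mathcal Z$. The last sojourn has $d=T$ and is called *unfinished*. The *mark* $m$ of a sojourn records its cell, its starting value, the samples $(\tau_k,X_{\tau_k})$ in it, its end $d$, and, if it is finished, $X_d$. Let $m_0$ be the mark of the initial sojourn, and set
$$\mu=\sum_{g>0}\delta_{(g,m_g)}.$$
Almost surely, every point of $\mathcal Z$ is approached by times at which $X$ is above the corresponding level, and by times at which it is below. Hence $m_0$ and $\mu$ are functions of $O$.

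### 2.2. Structure kernels

A *pair* $c=(\alpha,\sigma)$ consists of deterministic Borel functions of time with $|\alpha|\le b_*$ and $1/b_*\le\sigma\le b_*$, for a fixed constant $b_*$. Pairs are continued by $(0,1)$ after $T$. A path $\vartheta$ of $\theta$ defines the pair $c(\vartheta)=(a(\vartheta_\cdot),v(\vartheta_\cdot))$. The reference pair is $c^\circ=(0,1)$.

Let $P^c_{s,x}$ be the law of $x+\int_s^\cdot\alpha\,dt+\int_s^\cdot\sigma\,dB$. Put $P^c=P^c_{0,x_0}$.

Let $\mathbf n$ be Itô's measure of Brownian excursions $e$. Denote their lifetime by $\zeta$, and normalize by $\mathbf n(\zeta>r)=\sqrt{2/(\pi r)}$. For fixed $s$ define
$$A(\ell)=\int_s^{s+\ell}\sigma_t^2\,dt,\qquad b(r)=(\alpha/\sigma^2)\big(s+A^{-1}(r)\big),$$
$$G_r=\exp\Big(\int_0^{r\wedge\zeta}b\,de-\frac12\int_0^{r\wedge\zeta}b^2\,dt\Big).$$
Let $\mathbf n^c_{s,\gamma}$ be the image of $\sigma_sG_\infty\,\mathbf n$ under $e\mapsto(\gamma+e(A(t-s)))_{t\ge s}$. Let $K^c_{s,\gamma}$ be the resulting measure on the mark of the sojourn that starts at $(s,\gamma)$.

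For a cell $I$ and $x\in\bar I$, consider $P^c_{s,x}$ if $x\in I$, and $\mathbf n^c_{s,x}$ restricted to paths entering $I$ if $x\in\partial I$. Under this measure, define:

- for $y\in I$, the density $p_I^c(s,x;t,y)$ of being at $y$ at time $t$ without having left $I$;
- for $y\in\partial I$, the density $p^c_I(s,x;t,y)$ in $t$ of leaving $I$ through $y$;
- the survival mass $\bar p_I^c(s,x;t)=\int_Ip_I^c(s,x;t,y)\,dy$, equal to $1$ when $t=s$ and $x\in I$.

These are time-changed Brownian kernels, multiplied by the mean of the Girsanov factor over the corresponding bridge. They are positive and jointly measurable, and they depend on $c$ only through its restriction to $[s,t]$.

For example, let $\alpha=\kappa\sigma^2$, which covers a martingale price when $\kappa=-\frac12$. For $I=(y_-,y_-+\delta)$ and $A=A(t-s)$,
$$p_I^c(s,x;t,y)=e^{\kappa(y-x)-\kappa^2A/2}\,\frac2\delta\sum_{j\ge1}e^{-j^2\pi^2A/(2\delta^2)}\varphi_j(x)\varphi_j(y),$$
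where $\varphi_j(x)=\sin(j\pi(x-y_-)/\delta)$. At boundary points, replace $\varphi_j(x)$ by $\frac12\sigma_s\partial\varphi_j(x)$ and $\varphi_j(y)$ by $\frac12\sigma_t^2\partial\varphi_j(y)$, where $\partial$ is the inward derivative.

Suppose a sojourn in $I$ has recorded points $(s_0,y_0),\dots,(s_j,y_j)$: its start, its samples, and its end if it is finished. Put
$$k^c(m)=\prod_{i=1}^jp^c_I(s_{i-1},y_{i-1};s_i,y_i),$$
with the further factor $\bar p_I^c(s_j,y_j;T)$ if it is unfinished. By the Markov property, $k^c$ is the density of $K^c_{s,\gamma}$, or of the law of $m_0$, with respect to a measure that does not depend on $c$.

For $0<\varepsilon\le t_*$, call a non-initial sojourn *long* if $d-g>\varepsilon$. Let $E_\varepsilon$ denote the set of long marks. When $s+\varepsilon<T$, the mass $K^c_{s,\gamma}(E_\varepsilon)$ is the sum of $\bar p^c_I(s,\gamma;s+\varepsilon)$ over the two cells adjacent to $\gamma$. Define the **finite** product
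$$W_T^\varepsilon(c)=k^c(m_0)\prod_{(g,d)\text{ long}}\frac{k^c(m_g)}{K^c_{g,X_g}(E_\varepsilon)}$$
and the probability measure
$$\Pi_T^\varepsilon(d\vartheta)\ \propto\ W_T^\varepsilon(c(\vartheta))\,\Pi^N_T(d\vartheta).$$

### 2.3. Results

Let $L^\gamma$ be the semimartingale local time of $X$ at $\gamma$. Set $\nu^\circ(ds,dm)=\sum_\gamma K^{c^\circ}_{s,\gamma}(dm)\,dL_s^\gamma$ and
$$\omega(\varepsilon)=\iint_{0<s<t<t_*,\ t-s<\varepsilon}\frac{|v(\theta_t)-v(\theta_s)|^2}{(t-s)^{3/2}}\,ds\,dt .$$
Thus $\omega(t_*)<\infty$ means that $v(\theta_\cdot)\in H^{1/4}(0,t_*)$. The norm $\|\cdot\|$ is total variation. Constants $C$ depend only on $b_*,t_*,x_0$ and $\Gamma$.

**Theorem 1.** *Assume that $\Gamma=\emptyset$ or that $\omega(t_*)<\infty$ almost surely.*

**(a) Exact filter.** *Almost surely,*
$$\Pi_T(d\vartheta)=\frac{\Lambda_T^{c(\vartheta)}\,\Pi_T^N(d\vartheta)}{\int\Lambda_T^{c(\vartheta')}\,\Pi_T^N(d\vartheta')},$$
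*where $\Lambda^c$ is the unique solution, under $P^{c^\circ}$ and in the filtration of §3, of the linear equation*
$$\Lambda^c_s=\frac{k^c(m_0)}{k^{c^\circ}(m_0)}+\int_0^s\!\!\int\Lambda^c_{t-}\Big(\frac{k^c(m)}{k^{c^\circ}(m)}-1\Big)(\mu-\nu^\circ)(dt,dm). \tag{3}$$
*The variable $\Lambda^c_T$ is a strictly positive function of the data. In particular, $\Pi_T$ is equivalent to $\Pi^N_T$.*

**(b) Finite approximation.** *We have*
$$\mathbb E\|\Pi_T^\varepsilon-\Pi_T\|\le C\,\mathbb E\Big[1\wedge\big(\omega(\varepsilon)+(1+N_T)\sqrt\varepsilon\big)^{1/2}\Big]\xrightarrow[\varepsilon\downarrow0]{}0.$$
*If $\Gamma=\emptyset$, then $\Pi^\varepsilon_T=\Pi_T$.*

**(c) Recursion.** *Suppose that $\theta$ is Markov and that, given $\theta$, $N$ is Poisson with bounded intensity $n(\theta_t)$. The* update times *are $0$, the ends of the initial and long sojourns, and those $\tau_k$ at which the current sojourn is initial or older than $\varepsilon$. Let $\pi_t^\varepsilon$ be the law of $\vartheta_t$ under $\Pi_t^\varepsilon$. If $s$ is the last update time before $t$, then*
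$$\pi_t^\varepsilon(f)=\frac{\pi_s^\varepsilon(\psi_{s,t}f)}{\pi_s^\varepsilon(\psi_{s,t}1)},$$
*where, with the data held fixed,*
$$\psi_{s,t}f(z)=\mathbb E\Big[f(\theta_t)\frac{W_t^\varepsilon(c(\theta))}{W_s^\varepsilon(c(\theta))}\,e^{-\int_s^tn(\theta_r)dr}\prod_{s<\tau_k\le t}n(\theta_{\tau_k})\,\Big|\,\theta_s=z\Big].$$
*If instead $N$ is independent of $\theta$, the same formula holds without the factors involving $n$.*

Suppose that $\mathbb E|v(\theta_t)-v(\theta_s)|^2=O(|t-s|)$ and $\mathbb EN_T<\infty$. Then the error in (b) is $O(\varepsilon^{1/4})$. This covers the jump-diffusions of [4] with Lipschitz $v$, and finite-state Markov chains with arbitrary $v$.

*Relation to [4].* If $\Gamma=\emptyset$, then $W_T^\varepsilon$ is the product of the Gaussian densities $\rho_{\tau_k,\tau_{k+1}}(X_{\tau_{k+1}}-X_{\tau_k})$ of [4]. If, as in their condition A.2, the next observation time has conditional density $\phi$, then the theorem reads
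$$\Pi_{\tau_{k+1}}\propto\rho_{\tau_k,\tau_{k+1}}(X_{\tau_{k+1}}-X_{\tau_k})\,\phi(\tau_k,\tau_{k+1})\,\Pi_{\tau_k}.$$
Integrating $f(\vartheta_{\tau_{k+1}})$ gives their Bayes update. Between observations, $\Pi_t$ is $\Pi_{\tau_k}$ reweighted by the conditional probability that $\tau_{k+1}>t$. This expresses explicitly the filter that they describe by a Kolmogorov-type equation.

**Theorem 2.** *Let $T$ and $\mathcal S$ be deterministic, and let $c=(\alpha,\sigma)$ and $\tilde c=(\tilde\alpha,\tilde\sigma)$ be any two pairs. Put $u=\sigma^2/\tilde\sigma^2$ and*
$$J=\sum_{\gamma\in\Gamma}\int_0^T\Big(\int_s^T\frac{|u_t-u_s|^2}{(t-s)^{3/2}}\,dt\Big)dL_s^\gamma .$$
*With respect to $P^{\tilde c}(O\in\cdot)$, the measure $P^c(O\in\cdot\,,J<\infty)$ is absolutely continuous and the measure $P^c(O\in\cdot\,,J=\infty)$ is singular. In particular, the two laws of $O$ are equivalent if $u\in H^{1/4}(0,T)$.*

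**Corollary 3.** *Let $\theta$ be a fractional Brownian motion with Hurst index $H$, independent of $N$, and let $T$ be constant. Suppose that $v$ is $C^1$ with a bounded, nowhere vanishing derivative.*

1. *If $H>1/4$, then Theorem 1(a),(b) applies and the posterior is equivalent to the prior. If $\mathbb EN_T<\infty$, the error is $O(\varepsilon^{\min(H,1/2)-1/4})$.*
2. *If $H\le1/4$, then the posterior is singular to the prior, almost surely on the event that $X$ reaches $\Gamma$ before $T$. Thus, for $\Gamma\neq\emptyset$, no formula of the form in Theorem 1(a) can hold, whatever likelihood is used.*

## 3. Preliminaries

Until §7, $T$ and $\mathcal S$ are deterministic. Fix two pairs $c,\tilde c$. We write $P,E,K$ for objects attached to $c$, and $\tilde P,\tilde E,\tilde K$ for those attached to $\tilde c$. Put
$$\rho=d\tilde K/dK=k^{\tilde c}/k^c\in(0,\infty).$$

### 3.1. The compensator

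Let $(\mathcal F_t)$ be the usual filtration of $X$. Define
$$d_s=T\wedge\inf\{t>s:X_t\in\Gamma\},\qquad\hat{\mathcal F}_s=\mathcal F_{d_s}.$$
In this filtration, the mark of a sojourn is revealed at its left endpoint. All integrals against $\mu$ refer to $(\hat{\mathcal F}_s)$, and we use the notation $*$ of [8].

Under $P$, put $d\mathsf L^\gamma_s=\sigma_s^{-1}dL_s^\gamma$. The compensator of $\mu$ is
$$\nu(ds,dm)=\sum_\gamma K_{s,\gamma}(dm)\,d\mathsf L_s^\gamma. \tag{4}$$

To see this, start from the Brownian compensation formula [12, XII.2]. For predictable $V\ge0$ and measurable $F\ge0$, it states that
$$E\sum_gV_gF(g,e_g)=E\int V_s\,\mathbf n(F(s,\cdot))\,dL_s .$$
Apply it at each level, in the clock $\int\sigma^2dt$, and introduce the drift by Girsanov's theorem. Over an excursion the Girsanov density is multiplied by $G_\infty$, as one sees by approximating the deterministic integrand by step functions. This proves the compensation identity for (4) with $(\mathcal F_s)$-predictable integrands.

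The $(\hat{\mathcal F}_s)$-predictable processes are generated by $1_{D}1_{(r,T]}$ with $D\in\mathcal F_{d_r}$. Such a process agrees, $\mu$- and $\nu$-almost everywhere, with the $(\mathcal F_s)$-predictable process $1_{D}1_{(d_r,T]}$, because almost surely $d_r$ is not the left endpoint of a sojourn. This proves (4).

The measure $E\,d\mathsf L^\gamma_s$ has density $\sigma_s$ times the Gaussian density of $X_s$ at $\gamma$. This is positive and at most $Cs^{-1/2}e^{-(\gamma-x_0)^2/(Cs)}$. By (2) and $x_0\notin\Gamma$,
$$\sum_\gamma(1+\delta_\gamma^{-2})\,E\,d\mathsf L^\gamma_s\le C\,ds. \tag{5}$$
In particular, $d\mathsf L^\gamma$ almost surely does not charge a given Lebesgue-null set. We abbreviate $\sum_\gamma\int f(s,\gamma)\,d\mathsf L_s^\gamma$ to $\int f\,d\mathsf L$.

### 3.2. Stochastic exponentials

Let $\beta>0$ be predictable, with $h=(\sqrt\beta-1)^2*\nu$ finite on $[0,T]$. By [8, II.1.33], the processes
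$$\mathcal E^\beta=\mathcal E\big((\beta-1)*(\mu-\nu)\big),\qquad Z=\mathcal E\big((\sqrt\beta-1)*(\mu-\nu)\big)$$
are well-defined, strictly positive local martingales, and $d\langle Z\rangle=Z_-^2\,dh$. We claim that
$$\mathcal E^\beta=Z^2e^{-h},\qquad E(1-\mathcal E_T^\beta)^+\le5\sqrt{Eh_T}. \tag{6}$$

The identity follows from the product formula for stochastic exponentials and from $2(\sqrt\beta-1)+(\sqrt\beta-1)^2=\beta-1$.

For the inequality, let $\chi=T\wedge\inf\{s:|Z_s-1|\ge1\}$. Then $E(Z_\chi-1)^2\le4Eh_T$ and $(1-Z_T)^+\le|Z_\chi-1|$. It remains to use $(1-Z^2e^{-h})^+\le2(1-Z)^++\sqrt h$.

## 4. The distance between two sojourn kernels

For $\sigma$-finite measures, let $\mathcal H(K,K')^2=\int(\sqrt{dK}-\sqrt{dK'})^2$. This distance satisfies the triangle inequality and decreases under measurable maps. Its square is at most the total variation distance.

For $s<T$, let $s^+$ be the first point of $\mathcal S\cup\{T\}$ after $s$. With $K=K_{s,\gamma}$ and $u=\sigma^2/\tilde\sigma^2$, define
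$$D_\varepsilon(s)=\int_s^{(s+\varepsilon)\wedge T}\frac{|u_t-u_s|^2}{(t-s)^{3/2}}\,dt,\qquad
\xi_\varepsilon(s,\gamma)=\sqrt\varepsilon\,(1+\delta_\gamma^{-2})+\frac{1_{\{s^+-s\le\varepsilon\}}}{\sqrt{s^+-s}},$$
$$\eta_\varepsilon(s,\gamma)=\int_{E_\varepsilon^c}(\sqrt\rho-1)^2dK+\Big(\sqrt{K(E_\varepsilon)}-\sqrt{\tilde K(E_\varepsilon)}\Big)^2,$$
$$V_\varepsilon(s,\gamma)=\min_{q\ge0}\int_{E_\varepsilon}(q\sqrt\rho-1)^2dK.$$
We write $D,\xi,\eta$ when $\varepsilon=t_*$. No mark is then long, so $\eta=\mathcal H(K,\tilde K)^2$. As $\varepsilon\downarrow0$, $V_\varepsilon$ increases to a limit $V_0\in[0,\infty]$.

**Lemma 4.**

(a) $\eta_\varepsilon\le C(D_\varepsilon+\xi_\varepsilon)$.

(b) $D\le C(V_0+\xi)$ *at every Lebesgue point $s$ of $u$.*

*Proof.* **Step 1: drift estimates.** For $0<r\le b_*^2t_*$ and $\delta>0$, we show that
$$\mathbf n[G_r;\zeta>r]\le\frac C{\sqrt r},\qquad
\mathbf n\big[G_r;\sup_{[0,r]}|e|\ge\delta\big]\le\frac{C\sqrt r}{\delta^2},\qquad
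\mathbf n[(\sqrt{G_r}-1)^2]\le C\sqrt r. \tag{7}$$

Let $R$ be a three-dimensional Bessel process started at $0$, with an independent fair sign $\pm$. Let $S$ be a positive constant or the hitting time of $\{\pm\delta\}$. For $F\ge0$ determined by time $S$, we have [12, XII.4]
$$\mathbf n[F;\zeta>S]=\mathbb E[F(\pm R)/R_S].$$
Write $R_r=B'_r+\int_0^rdt/R_t$, with $B'$ a Brownian motion. Along $\pm R$,
$$\sup_{t\le r}|\log G_t|\le\sup_{t\le r}\Big|\int_0^tb\,dB'\Big|+C(R_r+|B'_r|+r).$$
After division by $\sqrt r$, the right side has uniformly Gaussian tails. Hence $\|\sup_{t\le r}G_t\|_2\le C$ and $\|\sqrt{G_r}-1\|_4\le C\sqrt r$.

Also $\|1/R_r\|_2=r^{-1/2}$ and $\mathbb P(\sup_{[0,r]}R\ge\delta)\le3r/\delta^2$. The process $G$ is a martingale under $\mathbf n$ after any positive time, so it may be stopped at the hitting time of $\{\pm\delta\}$. Cauchy–Schwarz now gives the first two bounds in (7). It also gives
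$$\mathbf n[\sqrt{G_r};\zeta>r]\le Cr^{-1/2},\qquad\mathbf n[(\sqrt{G_r}-1)^2;\zeta>r]\le C\sqrt r.$$
For $0<r'<r$, Itô's formula yields
$$\mathbf n[(\sqrt{G_r}-1)^2;\zeta>r']=\mathbf n[(\sqrt{G_{r'}}-1)^2;\zeta>r']+\frac14\int_{r'}^rb(t)^2\,\mathbf n[\sqrt{G_t};\zeta>t]\,dt\le C\sqrt r.$$
Letting $r'\downarrow0$ gives the third bound.

**Step 2: reduction to one level and no drift.** Let $K^\varepsilon$ be the image of $K$ when all long marks are replaced by one symbol $\dagger$. Then $\eta_\varepsilon=\mathcal H(K^\varepsilon,\tilde K^\varepsilon)^2$.

Give each excursion from $\gamma$ a *simple mark* as follows. If it returns to $\gamma$ at time $s+\ell\le s+\varepsilon$, use the mark of a sojourn without samples, on the same side of $\gamma$, ending at $(s+\ell,\gamma)$. Otherwise use $\dagger$. We enlarge the mark space to contain all these values.

The simple mark equals the truncated true mark except in two cases:

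- the excursion reaches distance $\delta_\gamma$ from $\gamma$ by time $s+\varepsilon$;
- $s^+\le s+\varepsilon$ and the excursion is alive at $s^+$.

By the first two bounds in (7), these cases have $\mathbf n^c_{s,\gamma}$-mass at most $C\xi_\varepsilon$. By the third, replacing $G$ by $1$ changes the measure of the simple mark by at most $C\sqrt\varepsilon$ in squared Hellinger distance.

After this replacement the side is a fair sign, independent of the duration, and we may discard it. The duration has the measure
$$j_\varepsilon(d\ell)=\frac{\sigma_s\sigma^2_{s+\ell}}{\sqrt{2\pi}\,A(\ell)^{3/2}}\,d\ell\quad(0<\ell\le\varepsilon),\qquad j_\varepsilon(\{\dagger\})=\sigma_s\sqrt{\frac2{\pi A(\varepsilon)}}.$$
The same argument applies to $\tilde c$. The triangle inequality therefore gives, for every $q\ge0$,
$$\big|\mathcal H(K^\varepsilon,q^2\tilde K^\varepsilon)-\mathcal H(j_\varepsilon,q^2\tilde j_\varepsilon)\big|\le C(1+q)\sqrt{\xi_\varepsilon}. \tag{8}$$

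The densities of $j_\varepsilon$ and $\tilde j_\varepsilon$ are comparable to $\ell^{-3/2}$. The ratio of their masses on $(\ell,\varepsilon]\cup\{\dagger\}$ and the ratio of their densities are, respectively,
$$z(\ell)=\Big(\frac{u_s\tilde A(\ell)}{A(\ell)}\Big)^{1/2},\qquad y(\ell)=\frac{u_{s+\ell}}{u_s}\,z(\ell)^3. \tag{9}$$
Both are bounded above and away from zero.

**Step 3: proof of (a).** The ratio $A/\tilde A$ is an average of $u$ with bounded weights. Hence
$$|z(\ell)-1|^2\le\frac C\ell\int_0^\ell|u_{s+t}-u_s|^2dt.$$
By (9) and Fubini's theorem,
$$\begin{aligned}
\mathcal H(j_\varepsilon,\tilde j_\varepsilon)^2&\le C\int_0^\varepsilon\frac{|u_{s+\ell}-u_s|^2+|z(\ell)-1|^2}{\ell^{3/2}}\,d\ell+\frac{C|z(\varepsilon)-1|^2}{\sqrt\varepsilon}\\
&\le C\int_0^\varepsilon\frac{|u_{s+\ell}-u_s|^2}{\ell^{3/2}}\,d\ell .
\end{aligned}$$
The part of the last integral with $s+\ell>T$ is at most $C\xi_\varepsilon$. Now apply (8) with $q=1$.

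**Step 4: proof of (b).** Assume $V_0<\infty$. The minimizers in the definition of $V_\varepsilon$ stay bounded as $\varepsilon\downarrow0$, as one sees by restricting the integral to one fixed $E_{\varepsilon_0}$ of positive mass. Let $q$ be a limit point. Fatou's lemma gives $\mathcal H(K,q^2\tilde K)^2\le V_0$. Since $K$ has infinite mass, $q>0$.

Let $\|\cdot\|_*$ be the norm of $L^2((0,t_*),\ell^{-3/2}d\ell)$, and put $f=y-q^2$. Let $C_q$ denote constants that may also depend on $q$. By (8) with $\varepsilon=t_*$,
$$\|f\|_*^2\le C_q(V_0+\xi).$$
Integrating the densities over $(\ell,t_*]$ and adding the atoms gives
$$|z(\ell)-q^2|\le C_q\sqrt\ell\,\Big(1+\int_\ell^{t_*}|f(t)|\,t^{-3/2}dt\Big).$$
Hardy's inequality states that
$$\int_0^\infty\ell^{-1/2}\Big(\int_\ell^\infty|F|\Big)^2d\ell\le16\int_0^\infty\ell^{3/2}F(\ell)^2\,d\ell.$$
It follows that $\|z-q^2\|_*\le C_q(1+\|f\|_*)$. Since $u_{s+\ell}/u_s=y/z^3$,
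$$\|u_{s+\cdot}/u_s-q^{-4}\|_*\le C_q(1+\|f\|_*)<\infty. \tag{10}$$
Consequently, the averages of $u/u_s$ over $[s,s+\ell]$ tend to $q^{-4}$ as $\ell\downarrow0$. At a Lebesgue point this forces $q=1$. Since $\xi\ge\sqrt{t_*}$, (10) then gives (b). ∎

By (5), $E\int\xi_\varepsilon\,d\mathsf L\le C(1+|\mathcal S|)\sqrt\varepsilon$. Hence
$$E\int_0^T\eta_\varepsilon\,d\mathsf L\le C\Big(\int_0^TD_\varepsilon(s)\,ds+(1+|\mathcal S|)\sqrt\varepsilon\Big). \tag{11}$$
The same bound holds under $\tilde P$.

## 5. Changing the law of the observations

The path laws $P$ and $\tilde P$ are usually singular. The next lemma compares the laws of $O$ directly.

**Lemma 5.** *Let $\chi\le T$ be an $(\hat{\mathcal F}_s)$-stopping time with $\int_0^\chi\eta\,d\mathsf L<\infty$, $P$-almost surely. Under $P$, set*
$$M=\frac{k^{\tilde c}(m_0)}{k^c(m_0)}\;\mathcal E\big(1_{[0,\chi]}(\rho-1)*(\mu-\nu)\big).$$
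*Then $E[FM_T;\chi=T]\le\tilde EF$ for every nonnegative measurable function $F$ of $O$.*

*Proof.* First take $F=\prod_{i=1}^nf_i(X_{t_i})$. Here $0=t_0<t_1<\dots<t_n=T$ is a partition containing $\mathcal S$. Each $f_i$ is bounded and nonnegative, and is constant on cells unless $t_i\in\mathcal S$. Define
$$\Phi(t,x)=\tilde E_{t,x}\prod_{t_i>t}f_i(X_{t_i}),\qquad\Psi(t)=\Phi(t,X_t)\prod_{t_i\le t}f_i(X_{t_i}),\qquad U_s=\Psi(d_s).$$
Then $U_T=F$, and $U_0$ is a function of $m_0$. By the strong Markov property, $U$ is a bounded $\tilde P$-martingale.

*The process $U$ is the sum of its jumps.* On each interval $(t_{i-1},t_i)$, the function $\Phi(\cdot,\gamma)$ is locally Lipschitz. Indeed, it is the integral of a fixed bounded function against a Gaussian density whose mean and variance are Lipschitz in $t$.

Under either law, $\mathcal Z$ is almost surely compact and Lebesgue-null, and it avoids every $t_i$. Also, $X$ is locally constant on $\mathcal Z$. Thus $\Psi$ is Lipschitz on $\mathcal Z\cup\{T\}$. Its linear interpolation is absolutely continuous, so its increments are the sums of its increments over the gaps. This gives
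$$U=U_0+w'*\mu,\qquad w'(s,m)=w(s,m)\prod_{t_i<s}f_i(X_{t_i}).$$
Here, for a sojourn starting at $(s,\gamma)$,
$$w(s,m)=\Phi(d,X_d)\prod_{s<t_i\le d}f_i(X_{t_i})-\Phi(s,\gamma).$$
This is a deterministic function of $(s,m)$, by the choice of the $f_i$ and because $\Phi(T,\cdot)=1$.

*The jumps are integrable.* Fix $\gamma$, and let $s$ range over a compact set avoiding the $t_i$. For sojourns that return to $\gamma$ within a sufficiently short fixed time, $|w|$ is at most a constant times $d-s$. This is integrable by the first bound in (7). The remaining sojourns have bounded mass, again by (7). Hence $\int|w|\,d\tilde K_{s,\gamma}$ is bounded on the compact set. Therefore $|w'|*\tilde\nu$ under $\tilde P$, and $(|w'|\rho)*\nu$ under $P$, are finite continuous processes.

*The jumps are centred.* Under $\tilde P$, the process $w'*\tilde\nu=U-U_0-w'*(\mu-\tilde\nu)$ is a continuous local martingale of finite variation. It is therefore zero.

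Apply this with $f_1,\dots,f_{i-1}$ replaced by $1$. On $(t_{i-1},t_i)$, the replacement leaves $w$ unchanged and makes $w'=w$. Local times at different levels have disjoint supports, and their expectations have positive densities. We conclude that
$$\int w(s,m)\,\tilde K_{s,\gamma}(dm)=0\quad\text{for all $\gamma$ and almost every $s$}.$$
By (5), it follows that $(w'\rho)*\nu=0$ under $P$.

*Conclusion.* Under $P$, integration by parts on $[0,\chi]$ gives
$$UM=U_0M_0+U_-\cdot M+(M_-w'\rho)*\mu=U_0M_0+U_-\cdot M+(M_-w'\rho)*(\mu-\nu).$$
The stopped process $UM$ is thus a nonnegative local martingale. Consequently,
$$E[FM_T;\chi=T]\le E[U_\chi M_\chi]\le E[U_0M_0]=\tilde EU_0=\tilde EF.$$
The asserted inequality between two finite measures now holds on cylinder rectangles. It therefore holds on the algebra of their finite disjoint unions, and on $\sigma(O)$ by the monotone class theorem. ∎

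## 6. The likelihood and the dichotomy

Define
$$\lambda^\varepsilon=\frac{\tilde K(E_\varepsilon)}{\rho\,K(E_\varepsilon)}\ \text{ on }E_\varepsilon,\qquad\lambda^\varepsilon=1\ \text{ elsewhere}.$$
Then $\int(\lambda^\varepsilon-1)\,d\tilde K=0$, and
$$\Lambda^{(\varepsilon)}:=\frac{W_T^\varepsilon(c)}{W_T^\varepsilon(\tilde c)}=\frac{k^c(m_0)}{k^{\tilde c}(m_0)}\,\mathcal E\big((\lambda^\varepsilon-1)*\mu\big)_T.$$
Under $\tilde P$ the compensator of $(\lambda^\varepsilon-1)*\mu$ vanishes. The exponential is therefore a positive local martingale, and $\tilde E\Lambda^{(\varepsilon)}\le1$.

**Proposition 6.** *Let $\tilde c=c^\circ$, and suppose that $\int_0^TD(s)\,ds<\infty$. Let $P_O$ and $Q$ be the laws of $O$ under $P$ and $\tilde P$. Then $dP_O/dQ=\Lambda_T^c>0$, and*
$$\|\Lambda^{(\varepsilon)}-\Lambda^c_T\|_{L^1(Q)}\le C\Big(\int_0^TD_\varepsilon(s)\,ds+(1+|\mathcal S|)\sqrt\varepsilon\Big)^{1/2}. \tag{12}$$

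*Proof.* By (11), Lemma 5 applies with $\chi=T$. Since $\rho(\lambda^\varepsilon-1)*\nu=0$, the product formula gives, under $P$,
$$M_T\Lambda^{(\varepsilon)}=\mathcal E\big((\rho\lambda^\varepsilon-1)*(\mu-\nu)\big)_T.$$
Moreover, $\int(\sqrt{\rho\lambda^\varepsilon}-1)^2dK=\eta_\varepsilon$.

For an event $\mathcal A$ of the observations, apply Lemma 5 to $F=1_{\mathcal A}\Lambda^{(\varepsilon)}$ and then use (6):
$$P_O(\mathcal A)-\int_{\mathcal A}\Lambda^{(\varepsilon)}dQ\le E\big(1-M_T\Lambda^{(\varepsilon)}\big)^+\le5\Big(E\int_0^T\eta_\varepsilon\,d\mathsf L\Big)^{1/2}.$$
The measure $\Lambda^{(\varepsilon)}Q$ has mass at most one. Hence $\|P_O-\Lambda^{(\varepsilon)}Q\|$ is at most twice the last bound, which tends to zero by (11). Therefore $P_O\ll Q$, and (12) holds with $dP_O/dQ$ in place of $\Lambda^c_T$.

It remains to identify the limit. Put $\lambda=1/\rho$. A direct calculation gives
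$$\int(\sqrt\lambda-1)^2d\tilde K=\eta,\qquad\int(\sqrt{\lambda^\varepsilon}-\sqrt\lambda)^2d\tilde K=\eta_\varepsilon.$$
By (11) under $\tilde P$, the square-integrable martingales $(\sqrt{\lambda^\varepsilon}-1)*(\mu-\nu^\circ)$ converge in $L^2$ to $(\sqrt\lambda-1)*(\mu-\nu^\circ)$. Their predictable brackets converge in $L^1$. Their stochastic exponentials converge in probability, by stability of linear stochastic differential equations [11, V.4].

The identity in (6) now shows that $\Lambda^{(\varepsilon)}$ converges in $\tilde P$-probability to
$$\frac{k^c(m_0)}{k^{c^\circ}(m_0)}\,\mathcal E\big((\lambda-1)*(\mu-\nu^\circ)\big)_T.$$
This is the terminal value of the unique solution of (3), and it is strictly positive. ∎

**Proof of Theorem 2.** The variables $J$ and $\int_0^TD\,d\mathsf L$ are comparable, and $\int_0^T\xi\,d\mathsf L<\infty$ almost surely.

*Absolute continuity.* Let $h_s=\int_0^s\eta\,d\mathsf L$ and $\chi_n=T\wedge\inf\{s:h_s\ge n\}$. Since $h$ is left-continuous, $h_{\chi_n}\le n$. Lemma 5 and the strict positivity of $M_T$ show that
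$$P(O\in\cdot\,,\chi_n=T)\ll\tilde P(O\in\cdot).$$
By Lemma 4(a), the events $\{\chi_n=T\}$ almost surely cover $\{J<\infty\}$.

*Singularity.* Let $\Theta_\varepsilon=\prod_g\lambda^\varepsilon(g,m_g)$. This is a function of $O$, and $\tilde E\Theta_\varepsilon\le1$. When $K(E_\varepsilon)>0$, define
$$\mathfrak a=\frac{\int_{E_\varepsilon}\sqrt\rho\,dK}{\sqrt{K(E_\varepsilon)\tilde K(E_\varepsilon)}}\in[0,1].$$
Then $V_\varepsilon=K(E_\varepsilon)(1-\mathfrak a^2)$, and so
$$\int\big(1-(\lambda^\varepsilon)^{-1/2}\big)dK=K(E_\varepsilon)(1-\mathfrak a)\ge\tfrac12V_\varepsilon.$$
The positive $P$-local martingale $\mathcal E\big(((\lambda^\varepsilon)^{-1/2}-1)*(\mu-\nu)\big)$ has expectation at most one. Hence
$$E\Big[\Theta_\varepsilon^{-1/2}\exp\Big(\frac12\int_0^TV_\varepsilon\,d\mathsf L\Big)\Big]\le1.$$
On $\{J=\infty\}$, Lemma 4(b) and monotone convergence give $\int_0^TV_\varepsilon\,d\mathsf L\uparrow\infty$. Thus $\Theta_\varepsilon\to\infty$ in $P$-probability on that event.

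Choose $\varepsilon_n$ with $P(J=\infty,\ \Theta_{\varepsilon_n}\le2^n)\le2^{-n}$. Markov's inequality gives $\tilde P(\Theta_{\varepsilon_n}>2^n)\le2^{-n}$. By Borel–Cantelli, the observable event $\limsup_n\{\Theta_{\varepsilon_n}>2^n\}$ is $\tilde P$-null and contains $P$-almost all of $\{J=\infty\}$.

*Equivalence.* If $u\in H^{1/4}(0,T)$, then $EJ<\infty$ by (5). The same holds with $c$ and $\tilde c$ interchanged, since $1/u\in H^{1/4}(0,T)$. ∎

## 7. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Given $(\theta,N)$, the quantities $T$ and $\mathcal S$ are fixed, and $X$ has law $P^{c(\theta)}$ on $[0,T]$. If $\Gamma=\emptyset$, there is only the initial sojourn, and (a) and (b) are Bayes' rule.

Otherwise, for $c=c(\theta)$ and $\tilde c=c^\circ$, we have $\int_0^TD_\varepsilon\,ds\le C\omega(\varepsilon)$. Proposition 6 therefore applies to almost every path. Given $(T,\mathcal S)$, the joint law of $(\theta,O)$ is
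$$\Lambda_T^{c(\vartheta)}(o)\,\Pi_T^N(d\vartheta)\,Q(do).$$
The density has a jointly measurable version, being the $L^1$ limit of the jointly measurable functions $\Lambda^{(\varepsilon)}$. Disintegrating in $o$ proves (a).

The factor $W_T^\varepsilon(c^\circ)$ does not depend on $\vartheta$, so $\Pi_T^\varepsilon\propto\Lambda^{(\varepsilon)}\Pi_T^N$. Consequently,
$$\|\Pi_T^\varepsilon-\Pi_T\|\le\frac{2\int|\Lambda^{(\varepsilon)}-\Lambda_T|\,d\Pi_T^N}{\int\Lambda_T\,d\Pi_T^N}.$$
The denominator is the conditional density of $O$ with respect to $Q$, so it cancels when we take expectations. Now use (12) and the trivial bound $\|\Lambda^{(\varepsilon)}-\Lambda_T\|_{L^1(Q)}\le2$. This proves the estimate in (b). Its right side tends to zero by dominated convergence.

For (c), the Poisson likelihood gives
$$\Pi_t^N(d\vartheta)\ \propto\ e^{-\int_0^tn(\vartheta_r)dr}\prod_{\tau_k\le t}n(\vartheta_{\tau_k})\ \mathbb P(\theta\in d\vartheta).$$
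Hold the data fixed, and let $s$ be an update time. Each kernel in $W_t^\varepsilon$ depends on $\vartheta$ over an interval contained in $[0,s]$ or in $[s,t]$. The same holds for each denominator, which depends only on $[g,g+\varepsilon]$. The factors of the first kind make up $W_s^\varepsilon$. Hence $W_t^\varepsilon/W_s^\varepsilon$ depends only on $\vartheta|_{[s,t]}$, and the Markov property at $s$ gives the recursion. If $N$ is independent of $\theta$, then $\Pi_t^N$ is the prior and the same argument applies. ∎

**Proof of Corollary 3.** If $H>1/4$, then $\mathbb E\,\omega(\varepsilon)=O(\varepsilon^{2H-1/2})$, and Theorem 1 gives the first assertion.

Let $H\le1/4$, and condition on $N$. Take an independent copy $\tilde\theta$ of $\theta$, and put $u=v(\theta)^2/v(\tilde\theta)^2$. Fix $s<T$. The process
$$\Xi(x)=e^{Hx}\big(\theta_{s+e^{-x}}-\theta_s,\ \tilde\theta_{s+e^{-x}}-\tilde\theta_s\big)$$
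is stationary and Gaussian, and its covariance tends to zero at large lags. It is therefore ergodic, so the Cesàro means of $\Xi\Xi^\top$ converge almost surely to the identity matrix.

As $x\to\infty$,
$$e^{Hx}\big(\log u_{s+e^{-x}}-\log u_s\big)=(\mathbf z+o(1))\cdot\Xi(x),\qquad\mathbf z=2\Big(\frac{v'}v(\theta_s),\,-\frac{v'}v(\tilde\theta_s)\Big)\ne0.$$
The square of the left side thus has Cesàro limit $|\mathbf z|^2>0$. Substituting $\ell=e^{-x}$, we see that $\int|u_{s+\ell}-u_s|^2\ell^{-1-2H}d\ell$ diverges at $0$. Since $1+2H\le3/2$, we get $D(s)=\infty$ almost surely.

By Fubini's theorem, for almost every pair of paths, $D(s)=\infty$ for almost every $s$. Let $\mathcal A$ be the observable event that $X$ reaches $\Gamma$ before $T$. On $\mathcal A$ the total local time is almost surely positive, so $J=\infty$ there by (5). By Theorem 2, the laws of $O$ under $c(\vartheta)$ and $c(\tilde\vartheta)$ are singular on $\mathcal A$, for almost every pair $(\vartheta,\tilde\vartheta)$.

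Let $\bar P$ be the marginal law of $O$. Let $f(\vartheta,\cdot)$ be a jointly measurable density of the $\bar P$-absolutely continuous part of $P^{c(\vartheta)}(O\in\cdot\,,\mathcal A)$. Pairwise singularity gives $f(\vartheta,o)f(\tilde\vartheta,o)=0$ almost everywhere. Integrating in $\vartheta$ and $\tilde\vartheta$ shows that $f=0$ almost everywhere.

Thus, on $\mathcal A$, the joint law of $(\theta,O)$ is singular to the product of its marginals. Disintegrating in $o$ proves the second assertion. ∎

## References

1. E. Bandini, A. Calvia and K. Colaneri, Stochastic filtering of a pure jump process with predictable jumps and path-dependent local characteristics, *Stochastic Process. Appl.* 151 (2022); arXiv:2004.12944.
2. C. Ceci and K. Colaneri, Nonlinear filtering for jump diffusion observations, *Adv. Appl. Probab.* 44 (2012).
3. D. R. Cox, Partial likelihood, *Biometrika* 62 (1975).
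4. J. Cvitanić, R. Liptser and B. Rozovskii, A filtering approach to tracking volatility from prices observed at random times, *Ann. Appl. Probab.* 16 (2006), 1633–1652; arXiv:math/0509503.
5. S. Díaz-Infante Velasco, Y. H. García Gómez and J. A. Minjárez-Sosa, Recursive filtering and stochastic control under finite partition-based observations, arXiv:2608.13825 (2026).
6. R. Frey and W. Runggaldier, A nonlinear filtering approach to volatility estimation with a view towards high frequency data, *Int. J. Theor. Appl. Finance* 4 (2001).
7. J. Jacod, La variation quadratique du brownien en présence d'erreurs d'arrondi, *Astérisque* 236 (1996).
8. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
9. R. Jarrow, P. Protter and A. D. Sezer, Information reduction via level crossings in a credit risk model, *Finance Stoch.* 11 (2007).
10. B. Maisonneuve, Exit systems, *Ann. Probab.* 3 (1975).
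11. P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
12. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
13. T. Schmidt and F. B. Tambe-Ndonfack, Nonlinear filtering with stochastic discontinuities, arXiv:2605.12142 (2026).
14. A. D. Sezer, Filtration shrinkage by level-crossings of a diffusion, *Ann. Probab.* 35 (2007); arXiv:0707.3866.
15. Y. Zeng, A partially observed model for micromovement of asset prices with Bayes estimation via filtering, *Math. Finance* 13 (2003).
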